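\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\newcommand{\G}{\mathbf G}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Sublinear equations and energy criteria]{Sublinear equations and energy criteria\\ beyond the weak maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the positive kernels $G$ for which energies $\int(\G\sigma)^s\,d\sigma$ give two-sided estimates, uniform in $\sigma$, for the norm of the operator $f\mapsto\G(f\,d\sigma)$ from $L^p(\sigma)$ to $L^r(\sigma)$, $0<r<p$, and for the $L^r(\sigma)$-norm of the minimal positive solution to $u=\G(u^q\,d\sigma)$, $0<q<1$. Verbitsky obtained such estimates, for $p>1$ and $r>q$, when $G$ is quasi-symmetric and satisfies the weak maximum principle. We replace both hypotheses by one inequality for mutual energies, which is necessary and sufficient.

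For quasi-symmetric kernels we also characterize each estimate at fixed exponents, including $p=1$ and $0<r\le q$; for the equation, a side condition is needed on the curve $r=1-q^2$. The criterion is a capacitary strong type inequality if $r\ne1$, and a quasi-triangle inequality for the energy if $r=1$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega$ is a locally compact Hausdorff space with a countable base, and measures are positive Radon measures on $\Omega$. A \emph{kernel} is a lower semicontinuous function $G\colon\Omega\times\Omega\to(0,+\infty]$. We write $\G\sigma(x)=\int G(x,y)\,d\sigma(y)$ and $\|\sigma\|=\sigma(\Omega)$. We are concerned with the inequality
\begin{equation}\label{ineq}
\|\G(f\,d\sigma)\|_{L^r(\sigma)}\le\varkappa\,\|f\|_{L^p(\sigma)},\qquad 0<r<p,\quad 1\le p<\infty,
\end{equation}
and, for $0<q<1$, with the equation
\begin{equation}\label{eq}
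u=\G(u^q\,d\sigma),\qquad 0<u<+\infty\quad \sigma\text{-a.e.}
\end{equation}
A \emph{supersolution} satisfies \eqref{eq} with $\ge$ in place of $=$.

The kernel is \emph{quasi-symmetric} if $G(x,y)\le a\,G(y,x)$ for some constant $a$. It satisfies the \emph{weak maximum principle} (WMP) if $\G\mu\le1$ on $\supp\mu$ implies $\G\mu\le h$ on $\Omega$, for some constant $h$. Under these two hypotheses Verbitsky \cite[Theorem 1.1]{V} proved the following. For $p>1$, inequality \eqref{ineq} is equivalent to $\G\sigma\in L^{pr/(p-r)}(\sigma)$. For $r>q$, equation \eqref{eq} is solvable in $L^r(\sigma)$ exactly when $\G\sigma\in L^{r/(1-q)}(\sigma)$. He also showed that both criteria fail for Riesz kernels at the end-point $p=1$, $r=q$.

The WMP enters that proof through equilibrium measures and the pointwise estimates of \cite{GV}. It also underlies the end-point theory of Quinn and Verbitsky \cite{QV}, the work of Seesanea and Verbitsky \cite{SV} on generalized Green energies, and the pointwise theory in \cite{V2}, \cite{SHS}. For quasi-symmetric kernels without the WMP, the energy condition is known to be necessary for solvability when $r\le1-q^2$; see \cite[Sec.~3]{V}, and \cite{QV} for $r=q$.

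Our aim is to find the exact hypotheses under which the energy criteria hold. For $0<q<1$ and $r>0$ we always put
\begin{equation}\label{exp}
p=\frac rq,\qquad s=\frac r{1-q}=\frac{pr}{p-r},\qquad \gamma=r-q;\qquad\text{then}\quad r\Big(1+\frac1s\Big)=1+\gamma .
\end{equation}
The generalized and mutual energies are
\[
\E_t(\sigma)=\int(\G\sigma)^t\,d\sigma,\qquad \E(\mu,\nu)=\int\G\mu\,d\nu .
\]
Let $\U(\sigma)$ be the infimum of $\int u^r d\sigma$ over all supersolutions. If it is finite, it is attained by a solution (Lemma \ref{sol}). For $p\ge1$, let $\N(\sigma)=\varkappa^s$, where $\varkappa\in[0,+\infty]$ is the least constant in \eqref{ineq}. The functionals $\N$, $\U$, $\E_s$ are increasing and homogeneous of degree $s+1$. For $r>q$, the proof in \cite{V} yields
\begin{align}
\N(\sigma)&\approx\E_s(\sigma)\quad\text{for all }\sigma,\tag{N}\label{N}\\
\U(\sigma)&\approx\E_s(\sigma)\quad\text{for all }\sigma,\tag{U}\label{U}
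\end{align}
with constants independent of $\sigma$. These are the statements that we characterize.

Let $\B$ be the class of compactly supported measures $\omega$ such that $\G\omega$ is bounded on $\supp\omega$. Let $\A\subset\B$ consist of those with $\G\omega\le1$ on $\supp\omega$. For $\omega\in\B$, let $\M(\omega)$ be the set of measures with a bounded density with respect to $\omega$, and let $\A(\omega)=\A\cap\M(\omega)$. For Borel sets $F$, put
\[
\capa(F)=\sup_{\nu\in\A}\nu(F),\qquad \capa_\omega(F)=\sup_{\nu\in\A(\omega)}\nu(F).
\]
For symmetric $G$, the first quantity is the inner Wiener capacity \cite{F}. Given $t>-1$, we say that $G$ satisfies $(C_t)$ if
\begin{equation}\label{Ct}
\int_0^\infty\capa_\omega\{\G\mu>\lambda\}\,d(\lambda^{1+t})\le C\int(\G\mu)^t\,d\mu
\end{equation}
for all $\omega\in\B$ and $\mu\in\M(\omega)$, with one constant $C$. If $G$ is locally bounded off the diagonal, one can equivalently use $\capa$ and all $\mu\in\B$ (Lemma \ref{global}). Thus $(C_1)$ is a form of Maz'ya's capacitary strong type inequality (see \cite{AH}, \cite{Maz}). Related inequalities for Riesz and Bessel potentials are studied in \cite{OP}.

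Our first theorem assumes neither symmetry nor a maximum principle.

\begin{theorem}\label{T1}
For an arbitrary kernel $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] \eqref{N} holds whenever $1<p<\infty$ and $0<r<p$.
\item[(b)] Both \eqref{N} and \eqref{U} hold whenever $0<q<1$ and $q<r<\infty$.
\item[(c)] For each $0<\theta<1$ there is a constant $C_\theta$ such that
\begin{equation}\label{mut}
\E(\mu,\nu)\le C_\theta\,\|\mu\|^\theta\,\|\nu\|^{1-\theta}
\end{equation}
for all $\mu,\nu\in\A$ with $\E(\mu,\nu)+\E(\nu,\mu)<+\infty$.
\item[(d)] $(C_t)$ holds for every $t>0$.
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{V}, $\E(\mu,\nu)\le ah\min(\|\mu\|,\|\nu\|)$ for $\mu,\nu\in\A$, so (c) holds. There are also kernels which satisfy (c) and violate both hypotheses (Example \ref{ex1}).

Our second theorem treats fixed exponents, in the whole range $r>0$.

\begin{theorem}\label{T2}
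Let $G$ be a quasi-symmetric kernel, and let $0<q<1$, $r>0$.

{\rm(i)} If $r>1$, then each of \eqref{N} and \eqref{U} is equivalent to $(C_s)$.

{\rm(ii)} If $r=1$, then \eqref{N} always holds, and \eqref{U} is equivalent to
\begin{equation}\label{tri}
\E_s(\mu+\nu)\le C\,[\E_s(\mu)+\E_s(\nu)]\qquad\text{whenever }\mu+\nu\in\B .
\end{equation}

{\rm(iii)} If $q\le r<1$, then \eqref{N} is equivalent to $(C_\gamma)$.

{\rm(iv)} If $0<r<1$ and $r\ne1-q^2$, then \eqref{U} is equivalent to $(C_\gamma)$. If $r=1-q^2$, then $(C_\gamma)$ is equivalent to \eqref{U} together with
\begin{equation}\label{CS}
\E(\mu,\nu)^2\le C\,\E_1(\mu)\,\E_1(\nu)\qquad\text{whenever }\mu+\nu\in\B .
\end{equation}
\end{theorem}

\begin{remark}
For kernels locally bounded off the diagonal, (c) means that $\capa\{\G\mu>\lambda\}\le C_m\lambda^{-m}\|\mu\|$ for all $m>1$, $\lambda>0$ and $\mu\in\A$. The WMP requires these sets to be empty for large $\lambda$. Substitutes for the maximum principle in this spirit are used in bi-parameter potential theory; see \cite{MPVZ}.
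\end{remark}

\begin{remark}\label{rmCS}
Inequality \eqref{CS} holds for positive definite kernels, and for all kernels in Theorem \ref{T1} (by Lemmas \ref{MN} and \ref{equiv} with $t=1$). Hence Theorem \ref{T2} tells exactly when the criteria of \cite{V} extend to $p=1$ and $r\le q$. For instance, if $G(x,y)=(1+|x-y|)^{-b}$ on $\R^n$ with $b>n$, then \eqref{U} holds if and only if $r>q-1+n/b$ (Example \ref{ex3}).
\end{remark}

\begin{remark}
For fixed $p>1$, $r\ne1$, and kernels which are not quasi-symmetric, we do not obtain an exact criterion. Conditions $(C_s)$ and $(C_\gamma)$ together suffice for \eqref{N}, and their weak type versions are necessary (Lemmas \ref{suff} and \ref{nec}). The strong type conditions need not be necessary (Example \ref{ex4}).
\end{remark}

Sec.~\ref{s2} develops the potential theory that replaces the WMP, and the theorems are proved in Sec.~\ref{s3}. Sec.~\ref{s4} contains the examples, and explains why uniformity in $\sigma$ is part of \eqref{N}.

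\section{Kernels and potential theory}\label{s2}

Potentials are lower semicontinuous, so $\G\mu\le c$ holds $\mu$-a.e. if and only if it holds on $\supp\mu$. Also, $G$ is bounded away from zero on compact sets. Hence, if $\omega\in\B$ and $0\ne\mu\in\M(\omega)$, then $\mu\in\B$, and $\G\mu$ is bounded above and away from zero on $\supp\omega$. The class $\A(\omega)$ is closed under restriction to Borel sets. The set function $\capa_\omega$ is finite and countably subadditive, and has the same null sets as $\omega$.

Estimates involving $\omega$ are understood to hold for all $\omega\in\B$ and all measures in $\M(\omega)$. Implicit constants depend only on the exponents and on the constants in the hypotheses. For $m>0$ and a Borel function $\phi\ge0$ bounded on $\supp\omega$, put
\[
I_m(\phi)=\int_0^\infty\capa_\omega\{\phi>\lambda\}\,d(\lambda^m)\approx\sum_{k\in\mathbb Z}2^{km}\capa_\omega\{\phi>2^k\}.
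\]
This is finite, and $I_m(\phi^b)=I_{mb}(\phi)$. For $t>0$ and $\sigma\in\M(\omega)$, put
\[
M_t(\sigma)=\sup\sum_k\frac{\sigma(F_k)^{t+1}}{\capa_\omega(F_k)^t},
\]
where the supremum is over disjoint Borel sets $F_k$, and $0/0=0$. Clearly $M_t(\mu+\nu)\lesssim M_t(\mu)+M_t(\nu)$. Functionals of this kind, and their use together with capacitary strong type inequalities, go back to Maz'ya and Netrusov \cite{MN}; see also \cite{Maz}.

\begin{lemma}\label{MN}
Let $t>0$, $\sigma\in\M(\omega)$, and $I=I_{1+1/t}(\phi)$.
\begin{enumerate}
\item[(a)] $M_t(\sigma)\lesssim\E_t(\sigma)$ and $M_s(\sigma)\lesssim\U(\sigma)$.
\item[(b)] $\int\phi\,d\sigma\lesssim M_t(\sigma)^{1/(t+1)}I^{t/(t+1)}$.
\item[(c)] There is $\tau\in\M(\omega)$ with $M_t(\tau)\lesssim I\lesssim\int\phi\,d\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, if $\sigma=\sum_{j\in\mathbb Z}b^j\nu_j$ with $b>1$ and $\nu_j\in\A(\omega)$, then
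\begin{equation}\label{atom}
M_t(\sigma)\le C(b,t)\sum_jb^{j(t+1)}\|\nu_j\|.
\end{equation}
Given $F$, let $S=\sum_jb^{j(t+1)}\nu_j(F)$. Using $\nu_j(F)\le\capa_\omega(F)$ for the terms with $b^j\le R$, we get $\sigma(F)\le C(b)R\capa_\omega(F)+R^{-t}S$. Optimizing in $R>0$ gives $\sigma(F)^{t+1}\le C(b,t)\,S\capa_\omega(F)^t$. Summing over disjoint sets proves \eqref{atom}.

(a) Suppose $\G(w^\kappa d\sigma)\le w$ and $0<w<\infty$ $\sigma$-a.e., where $0\le\kappa<1$. The restriction $\sigma_j$ of $\sigma$ to $\{2^{j-1}<w\le2^j\}$ satisfies $\G\sigma_j\le2\cdot2^{j(1-\kappa)}$ $\sigma_j$-a.e. By \eqref{atom} with $b=2^{1-\kappa}$,
\[
M_t(\sigma)\lesssim\int w^{(1-\kappa)t}\,d\sigma .
\]
Take $\kappa=0$ and $w=\G\sigma$, or take $\kappa=q$, $t=s$ and a supersolution $w$.

(b) Apply H\"older's inequality to $\sum_k2^k\sigma(F_k)$, where $F_k=\{2^k<\phi\le2^{k+1}\}$.

(c) Choose finitely many $\nu_k\in\A(\omega)$, concentrated on the sets $\{\phi>2^k\}$, with $\sum_k2^{k(1+1/t)}\|\nu_k\|\approx I$. By \eqref{atom}, $\tau=\sum_k2^{k/t}\nu_k$ has the required properties.
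\end{proof}

\begin{lemma}\label{equiv}
For $t>0$, condition $(C_t)$ is equivalent to each of the estimates
\begin{align}
\E_t(\mu)&\lesssim M_t(\mu),\label{e1}\\
I_{1+t}(\G\mu)&\lesssim M_t(\mu),\label{e2}\\
\E(\mu,\nu)&\lesssim M_t(\mu)^{1/(t+1)}M_{1/t}(\nu)^{t/(t+1)}.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi=(\G\mu)^t$ and $I=I_{1+1/t}(\phi)=I_{1+t}(\G\mu)$. Under $(C_t)$, Lemma \ref{MN}(b) gives $\E_t(\mu)\lesssim M_t(\mu)^{1/(t+1)}\E_t(\mu)^{t/(t+1)}$. Since $\E_t(\mu)<\infty$, this is \eqref{e1}. If \eqref{e1} holds and $\tau$ is as in Lemma \ref{MN}(c), then for every $\epsilon>0$,
\[
\epsilon I\lesssim\E_t(\mu+\epsilon\tau)\lesssim M_t(\mu+\epsilon\tau)\lesssim M_t(\mu)+\epsilon^{t+1}I .
\]
A small fixed $\epsilon$ gives \eqref{e2}. By Lemma \ref{MN}(a), \eqref{e2} implies $(C_t)$. Finally, \eqref{e2} and \eqref{e3} are equivalent by Lemma \ref{MN}(b),(c), applied to $\phi=\G\mu$ with $1/t$ in place of $t$.
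\end{proof}

For $t\ge0$, we denote by $(W_t)$ the weak type condition
\[
\capa_\omega\{\G\mu>\lambda\}\lesssim\lambda^{-1-t}\|\mu\|,\qquad\lambda>0,\quad\mu\in\A(\omega).
\]
It follows from $(C_t)$, because $\E_t(\mu)\le\|\mu\|$ for $\mu\in\A$.

\begin{lemma}\label{interp}
{\rm(a)} For $t>0$, $(W_t)$ is equivalent to \eqref{mut} with $\theta=1/(1+t)$, for the pairs $\mu,\nu$ specified there.

{\rm(b)} If $0\le a<t<b$, then $(W_a)$ and $(W_b)$ imply $(C_t)$.

{\rm(c)} Let $G$ be quasi-symmetric and $b>0$. Then $(C_b)$ is equivalent to $(C_{1/b})$. Condition $(W_b)$ implies $(C_t)$ for $t$ strictly between $b$ and $1/b$. Together, $(W_0)$ and $(W_b)$ imply $(C_t)$ for all $t>0$.
\end{lemma}

\begin{proof}
(a) Taking $\nu$ concentrated on $\{\G\mu>\lambda\}$ in \eqref{mut} gives $(W_t)$. Conversely, for $\mu,\nu\in\A(\omega)$, condition $(W_t)$ gives
\[
\E(\mu,\nu)\lesssim\int_0^\infty\min(\|\nu\|,\lambda^{-1-t}\|\mu\|)\,d\lambda\approx\|\mu\|^\theta\|\nu\|^{1-\theta}.
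\]
If $\mu,\nu\in\A$ have finite mutual energies, restrict $\mu$ to $\{\G\nu\le n\}$ and $\nu$ to $\{\G\mu\le n\}$. The sum of the restrictions is in $\B$ and can serve as $\omega$. Now let $n\to\infty$.

(b) Let $2^j\mu_j$ be the restriction of $\mu$ to $\{2^{j-1}<\G\mu\le2^j\}$. Then $\mu_j\in\A(\omega)$ and $\sum_j2^{j(1+t)}\|\mu_j\|\approx\E_t(\mu)$. Fix $\delta>0$ with $(1+\delta)(1+a)<1+t<(1-\delta)(1+b)$, and let $c=\sum_{n\in\mathbb Z}2^{-\delta|n|}$. Then
\[
\{\G\mu>c\,2^k\}\subset\bigcup_j\{\G\mu_j>2^{k-j-\delta|k-j|}\}.
\]
Use $(W_b)$ for $j\le k$ and $(W_a)$ for $j>k$. For some $\eta>0$ this gives
\[
2^{k(1+t)}\capa_\omega\{\G\mu>c\,2^k\}\lesssim\sum_j2^{-\eta|k-j|}\,2^{j(1+t)}\|\mu_j\|.
\]
Summation over $k$ yields $(C_t)$.

(c) We have $\E(\mu,\nu)\approx\E(\nu,\mu)$. So $(C_b)\Leftrightarrow(C_{1/b})$ by \eqref{e3}, and $(W_b)\Leftrightarrow(W_{1/b})$ by (a). The second assertion follows from (b). For the third, (b) gives $(W_t)$ for all small $t>0$, and the second assertion applies.
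\end{proof}

\begin{lemma}\label{global}
Let $G$ be locally bounded off the diagonal, and let $t>-1$. Then $(C_t)$ holds if and only if \eqref{Ct} holds for all $\mu\in\B$ with $\capa$ in place of $\capa_\omega$.
\end{lemma}

\begin{proof}
One direction follows from $\capa_\omega\le\capa$. For the other, take $0\ne\mu\in\B$ and finitely many $\nu_k\in\A$, and let $\rho=\mu+\sum_k\nu_k$. Split $\Omega$ into finitely many Borel sets, on each of which $\rho$ is dominated by a multiple of one summand. Exhaust each set, up to a $\rho$-null set, by an increasing sequence of compact subsets. Let $K_n$ be the union of the $n$-th subsets. Since $G$ is bounded on products of disjoint compact sets, $\omega=\rho|_{K_n}$ is in $\B$. By $(C_t)$,
\[
\sum_k2^{k(1+t)}\nu_k\big(K_n\cap\{\G(\mu|_{K_n})>2^k\}\big)\lesssim\E_t(\mu|_{K_n}).
\]
Let $n\to\infty$, using monotone convergence on the left and dominated convergence on the right. Then take the supremum over the $\nu_k$.
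\end{proof}

The next lemma is the standard monotone iteration for sublinear equations. For $0\ne\mu\in\B$, put $\Phi\mu=(\G\mu)^{-q}\mu$.

\begin{lemma}\label{sol}
{\rm(a)} For $0\ne\sigma\in\B$, equation \eqref{eq} has a unique solution bounded on $\supp\sigma$. Denote it by $u_\sigma$, and define it everywhere by $u_\sigma=\G(u_\sigma^q\,d\sigma)$. It increases with $\sigma$, and $\U(\sigma)=\int u_\sigma^r\,d\sigma$. If $p\ge1$, then $\U(\sigma)\le\N(\sigma)$. Moreover,
\begin{equation}\label{Phi}
u_{\Phi\mu}=\G\mu,\qquad\U(\Phi\mu)=\E_\gamma(\mu).
\end{equation}

{\rm(b)} If \eqref{N} or \eqref{U} holds on $\B$, then it holds for all measures. Whenever $\U(\sigma)<\infty$, the infimum defining it is attained by a solution.
\end{lemma}

\begin{proof}
(a) Let $0<c_1\le\G\sigma\le c_2$ on $\supp\sigma$. The iterates of $u\mapsto\G(u^qd\sigma)$, starting from $c_1^{1/(1-q)}$, increase on $\supp\sigma$ to a solution $u\le c_2^{1/(1-q)}$.

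Let $u$ be any bounded solution and $v$ any supersolution. Then $v$ is bounded away from zero $\sigma$-a.e., so $c=\operatorname{ess\,inf}(v/u)\in(0,\infty)$. From $v\ge\G(v^qd\sigma)\ge c^qu$ we get $c\ge c^q$. Thus $v\ge u$ $\sigma$-a.e. This proves uniqueness, monotonicity in $\sigma$, the formula for $\U$, and \eqref{Phi}. Taking $f=u_\sigma^q$ in \eqref{ineq} gives $\U\le\N$.

(b) Suppose one of $\E_s(\sigma)$, $\N(\sigma)$, $\U(\sigma)$ is finite. Then $\G(w\,d\sigma)<\infty$ $\sigma$-a.e. for some $w>0$: take $w=1$, a positive $w\in L^p(\sigma)$, or $w=u^q$, respectively. Let compact sets $\Omega_n$ increase to $\Omega$, and let $\sigma_n$ be the restriction of $\sigma$ to
\[
\Omega_n\cap\{w\ge1/n\}\cap\{\G(w\,d\sigma)\le n\}.
\]
Then $\sigma_n\in\B$ and $\sigma_n\uparrow\sigma$. By monotone convergence, $\E_s(\sigma_n)\to\E_s(\sigma)$ and $\N(\sigma_n)\to\N(\sigma)$. Likewise, $u=\lim u_{\sigma_n}$ satisfies $u=\G(u^qd\sigma)$ and $\int u^rd\sigma=\lim\U(\sigma_n)\le\U(\sigma)$. If this limit is finite, then $u$ is a solution, and equality holds. So $\U(\sigma_n)\to\U(\sigma)$ in all cases, and (b) follows.
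\end{proof}

\section{Weighted norm inequalities, solutions, and energy criteria}\label{s3}

We first prove Theorem \ref{T1}, starting with sufficiency.

\begin{lemma}\label{suff}
For any kernel and any $r>0$, $(C_\gamma)$ is equivalent to $\U\lesssim M_s$. If $p\ge1$, it is also equivalent to $\N\lesssim M_s$. Consequently $(C_s)$ and $(C_\gamma)$ together imply \eqref{U}, and also \eqref{N} if $p\ge1$.
\end{lemma}

\begin{proof}
Assume $(C_\gamma)$. For $\sigma,\mu\in\M(\omega)$, Lemma \ref{MN}(b) and \eqref{exp} give
\[
X:=\int(\G\mu)^rd\sigma\lesssim M_s(\sigma)^{\frac1{s+1}}I_{1+\gamma}(\G\mu)^{\frac s{s+1}}\lesssim M_s(\sigma)^{\frac1{s+1}}\E_\gamma(\mu)^{\frac s{s+1}},
\]
and $X<\infty$. If $\mu=u_\sigma^q\sigma$, then $X=\E_\gamma(\mu)=\U(\sigma)$, so $\U\lesssim M_s$. If $p\ge1$ and $\mu=f\sigma$ with $f\ge0$ bounded, then $\E_\gamma(\mu)\le\|f\|_{L^p(\sigma)}X^{1-1/p}$ by H\"older's inequality. Since $1+s/p=s/r$, we obtain $X^{s/r}\lesssim M_s(\sigma)\|f\|_{L^p(\sigma)}^s$. Thus $\N\lesssim M_s$.

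For the converse it suffices to assume $\U\lesssim M_s$, because $\U\le\N$. Apply Lemma \ref{MN}(c) with $t=s$ and $\phi=(\G\mu)^r$, so that $I=I_{1+\gamma}(\G\mu)$. For $\sigma=\Phi\mu+\epsilon\tau$ we have $u_\sigma\ge\G\mu$ by Lemma \ref{sol}. Hence, by Lemma \ref{MN}(a) and \eqref{Phi},
\[
\epsilon I\lesssim\U(\sigma)\lesssim M_s(\Phi\mu)+\epsilon^{s+1}I\lesssim\E_\gamma(\mu)+\epsilon^{s+1}I.
\]
A small fixed $\epsilon$ gives $(C_\gamma)$.

Under $(C_s)$ and $(C_\gamma)$, Lemmas \ref{MN}(a) and \ref{equiv} now show that all the functionals are comparable to $M_s(\sigma)$ for $\sigma=\omega\in\B$. It remains to apply Lemma \ref{sol}(b).
\end{proof}

For necessity we test the criteria on the measures $\mu+\lambda\nu$, and compare the powers of $\lambda$ on the two sides.

\begin{lemma}\label{powers}
Let $A$, $B$ be disjoint finite sets of real numbers, and let $K>1$. There is $R=R(A,B,K)$ with the following property. If $P(\lambda)=\sum_{\alpha\in A}a_\alpha\lambda^\alpha$ and $Q(\lambda)=\sum_{\beta\in B}b_\beta\lambda^\beta$ have nonnegative coefficients, then each interval $[\lambda_0,R\lambda_0]$, $\lambda_0>0$, contains a point where $P\ge KQ$ or $Q\ge KP$.
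\end{lemma}

\begin{proof}
If both inequalities fail at $\lambda$, then the largest terms of $P$ and $Q$ are positive and within a factor $L=K(|A|+|B|)$ of each other. For each pair $(\alpha,\beta)$, this confines $\log\lambda$ to an interval of length $2\log L/|\alpha-\beta|$. Take $\log R$ larger than the sum of these lengths.
\end{proof}

\begin{lemma}\label{nec}
For any kernel, if \eqref{N} holds with $p\ge1$ and $r\ne1$, then $(W_s)$ and $(W_\gamma)$ hold.
\end{lemma}

\begin{proof}
Let $\mu,\nu\in\A(\omega)$ be nonzero. Denote by $\varkappa(\mu,\nu)$ the norm of $f\mapsto\G(f\,d\mu)$ from $L^p(\mu)$ to $L^r(\nu)$. It increases with both measures, so it is finite by \eqref{N} for $\mu+\nu$. Put
\begin{align*}
P(\lambda)&=\lambda\int(\G\mu)^sd\nu+\lambda^s\int(\G\nu)^sd\mu,\\
Q(\lambda)&=\lambda^{s/r}\varkappa(\mu,\nu)^s+\lambda^{s-s/p}\varkappa(\nu,\mu)^s .
\end{align*}
Splitting each functional into four blocks, we have
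\begin{align*}
\E_s(\mu+\lambda\nu)&\approx\E_s(\mu)+\lambda^{s+1}\E_s(\nu)+P(\lambda),\\
\N(\mu+\lambda\nu)&\approx\N(\mu)+\lambda^{s+1}\N(\nu)+Q(\lambda).
\end{align*}
Now $\N(\mu)\approx\E_s(\mu)\le\|\mu\|$, and likewise for $\nu$. So \eqref{N} gives
\[
S+P\approx S+Q,\qquad\text{where } S(\lambda)=\|\mu\|+\lambda^{s+1}\|\nu\|.
\]
The exponents in $Q$ are $1/(1-q)$ and $(r-q)/(1-q)$. Since $r\ne1$, neither equals $1$ or $s$. Apply Lemma \ref{powers} with $\lambda_0=(\|\mu\|/\|\nu\|)^{1/(s+1)}$ and a large fixed $K$. At the resulting point $\lambda\approx\lambda_0$, the smaller of $P$, $Q$ can be absorbed, so that $P+Q\lesssim S\approx\|\mu\|$. Testing $\varkappa(\mu,\nu)$ on $f=1$, we deduce
\[
\lambda_0\int(\G\mu)^sd\nu+\lambda_0\int(\G\mu)^rd\nu\lesssim\|\mu\|.
\]
If $\nu$ is concentrated on $\{\G\mu>t\}$, this gives $t^s+t^r\lesssim(\|\mu\|/\|\nu\|)^{s/(s+1)}$. By \eqref{exp}, these are the estimates $(W_s)$ and $(W_\gamma)$.
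\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{interp}, both (c) and (d) are equivalent to $(W_t)$ for all $t>0$. By Lemma \ref{suff}, (d) implies (b), which contains (a). Every $s>0$ is of the form $r/(1-q)$ with $r>q$ and $r\ne1$, so (a) implies $(W_s)$ for all $s>0$ by Lemma \ref{nec}.
\end{proof}

We turn to Theorem \ref{T2}. Its statements are unaffected if $G$ is replaced by a comparable kernel, so \emph{for the rest of this section $G$ is symmetric}. We have no expansion of $\U(\mu+\lambda\nu)$ into four powers of $\lambda$. Instead we use \eqref{Phi}, by which \eqref{U} implies
\begin{equation}\label{U'}
\E_\gamma(\mu)\approx\E_s(\Phi\mu),\qquad0\ne\mu\in\B .
\end{equation}

\begin{lemma}\label{small}
Let $0<r<1$. Suppose either that $(C_\gamma)$ holds, or that \eqref{U} holds. In the second case, if $r=1-q^2$, assume also \eqref{CS}. Then \eqref{CS} and $(C_s)$ hold.
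\end{lemma}

\begin{proof}
\emph{Step 1: proof of \eqref{CS}.} Suppose \eqref{CS} fails with $C=4K^2$, where $K>1$. After scaling, there are $\mu,\nu\in\M(\omega)$ with
\[
\Delta=\E(\mu,\nu)-K\E_1(\mu)-K\E_1(\nu)>0 .
\]
Remove from $\mu$ its part on $D=\{\G\nu\le K\G\mu\}$. This lowers $\E(\mu,\nu)$ by $\int_D\G\nu\,d\mu$, and lowers $\E_1(\mu)$ by at least $\int_D\G\mu\,d\mu$. So $\Delta$ does not decrease. Do the same with the roles of $\mu$ and $\nu$ exchanged, and continue alternately. By dominated convergence, the limit measures, again called $\mu$ and $\nu$, have $\Delta>0$. They are therefore nonzero, and they satisfy
\begin{equation}\label{cross}
\G\nu\ge K\G\mu\quad\mu\text{-a.e.},\qquad\G\mu\ge K\G\nu\quad\nu\text{-a.e.}
\end{equation}
We show that this forces $K\lesssim1$.

Assume $(C_\gamma)$, and let $v=\G(\mu+\nu)$. By \eqref{cross}, the restrictions of $\mu$ and of $\nu$ to $\{2^k<v\le2^{k+1}\}$ belong to $2^{k+1}K^{-1}\A(\omega)$. Hence
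\[
\E_\gamma(\mu+\nu)\lesssim K^{-1}I_{1+\gamma}(v)\lesssim K^{-1}\E_\gamma(\mu+\nu),
\]
and $K\lesssim1$.

Assume instead \eqref{U} and $r\ne1-q^2$, that is, $s\ne1+q$. Let $1/K\le\lambda\le K$. By \eqref{cross}, $\G(\mu+\lambda\nu)$ is comparable to $\lambda\G\nu$ $\mu$-a.e., and to $\G\mu$ $\nu$-a.e. Thus
\begin{align*}
\E_\gamma(\mu+\lambda\nu)&\approx\lambda^\gamma\int(\G\nu)^\gamma d\mu+\lambda\int(\G\mu)^\gamma d\nu,\\
\Phi(\mu+\lambda\nu)&\approx\lambda^{-q}(\G\nu)^{-q}\mu+\lambda(\G\mu)^{-q}\nu .
\end{align*}
So $\E_s(\Phi(\mu+\lambda\nu))$ is comparable to a positive combination of powers of $\lambda$ with exponents
\[
-q(s+1),\qquad s+1,\qquad s-q,\qquad1-qs .
\]
None of these equals $\gamma$ or $1$. Indeed, the only possible coincidences are $s-q=1$ and $1-qs=\gamma$, and each means $s=1+q$. By \eqref{U'} and Lemma \ref{powers}, $K\lesssim1$.

\emph{Step 2: proof of $(W_\beta)$, where $\beta=\max(\gamma,0)<1$.} Let $\mu,\nu\in\A(\omega)$, with $\nu\ne0$ concentrated on $\{t<\G\mu\le2t\}$. Put
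\[
m=\|\mu\|,\qquad n=\|\nu\|,\qquad Y=t^{1+\beta}n/m .
\]
It suffices to show $Y\lesssim1$ and sum over dyadic levels. Suppose $Y$ is large. By \eqref{CS}, $t^2n\lesssim m$, so $Y\lesssim t^{\beta-1}$. Hence $t\le1$, and $m\le tn/Y$.

Let $\mu_0$ be the restriction of $\mu$ to $\{\G\nu\ge tn/(8m)\}$. Then $\E(\mu-\mu_0,\nu)\le tn/8$. For a small constant $c\in(0,1)$, let $\mu_{j+1}$ be the restriction of $\mu_j$ to $\{\G\mu_j\ge ct\,\G\nu\}$. Put $\mu'=\lim\mu_j$ and $\rho=\mu_0-\mu'$. By symmetry,
\[
\E_1(\rho)\le2\sum_j\E(\mu_j,\mu_j-\mu_{j+1})\le2ct\,\E(\rho,\nu).
\]
With \eqref{CS} and $\E_1(\nu)\le n$, this gives $\E(\rho,\nu)\le2Cctn$. Fix $c$ so that this is at most $tn/8$. Then $\E(\mu-\mu',\nu)\le tn/4$, and therefore
\begin{equation}\label{half}
t/2\le\G\mu'\le2t\quad\text{on a set of $\nu$-measure at least }n/2 .
\end{equation}
By construction,
\begin{equation}\label{self}
1\ge\G\mu'\ge ct\,\G\nu\ge\frac{ct^2n}{8m}\qquad\mu'\text{-a.e.}
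\end{equation}
If $\gamma\ge0$, the upper bound gives $\E_\gamma(\mu')\le m$. If $\gamma<0$, the lower bound equals $ctY/8\gtrsim t$, and gives $\E_\gamma(\mu')\lesssim t^\gamma m$. In both cases
\begin{equation}\label{Eg}
\E_\gamma(\mu')\lesssim t^{1+\gamma}n/Y .
\end{equation}
By \eqref{half}, $t^{1+\gamma}n\lesssim I_{1+\gamma}(\G\mu')$. So under $(C_\gamma)$ we already have $Y\lesssim1$.

Now assume \eqref{U}, and let $\sigma_1=\Phi\mu'$. By symmetry, \eqref{self} and H\"older's inequality,
\begin{align*}
\int\G\sigma_1\,d\nu&=\int\frac{\G\nu}{(\G\mu')^q}\,d\mu'\lesssim t^{-q}\int(\G\nu)^{1-q}d\mu\\
&\lesssim t^{-q}(tn)^{1-q}m^q\le t^{1-q}nY^{-q}.
\end{align*}
Hence $\nu$ has a restriction $\nu'$, with $\|\nu'\|\ge n/4$, such that $\G\mu'\approx t$ and $\G\sigma_1\lesssim t^{1-q}Y^{-q}$ $\nu'$-a.e. Put $\sigma_2=t^{-q}\nu'$, and let $t/Y\le\lambda\le ct$. Then $\G(\mu'+\lambda\nu')\approx\G\mu'$ a.e. with respect to $\mu'+\nu'$. So $\Phi(\mu'+\lambda\nu')\approx\sigma_1+\lambda\sigma_2$, and $\E_\gamma(\mu'+\lambda\nu')\approx\lambda t^\gamma n$ by \eqref{Eg}. Thus \eqref{U'} becomes
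\[
\lambda t^\gamma n\approx\E_s(\sigma_1)+\lambda^{s+1}\E_s(\sigma_2)+\lambda^s\int(\G\sigma_2)^sd\sigma_1+\lambda\int(\G\sigma_1)^sd\sigma_2 .
\]
The last term is $\lesssim Y^{-qs}\lambda t^\gamma n$, so for large $Y$ it can be dropped. If $s=1$, the third term equals the last one and is dropped too. No remaining term on the right has exponent $1$. Lemma \ref{powers}, applied on $[t/Y,ct]$, gives $Y\lesssim1$.

\emph{Step 3: proof of $(C_s)$.} Note that
\begin{equation}\label{sg}
\gamma<s,\qquad(1-q)(s\gamma-1)=(r-1)(r+1-q).
\end{equation}
If $\gamma>0$, we have $(W_\gamma)$ and $\gamma<s<1/\gamma$. If $\gamma\le0$, we have $(W_0)$, and also $(W_1)$ by \eqref{CS}. In either case Lemma \ref{interp}(c) gives $(C_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $r>1$. By \eqref{sg}, $1/s<\gamma<s$, so $(W_s)$ implies $(C_\gamma)$ by Lemma \ref{interp}(c). Hence $(C_s)$ implies \eqref{N} and \eqref{U} by Lemma \ref{suff}.

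Conversely, \eqref{N} gives $(W_s)$ by Lemma \ref{nec}, and hence $(C_\gamma)$. Then $\E_s\approx\N\lesssim M_s$ by Lemma \ref{suff}, which is $(C_s)$ by Lemma \ref{equiv}.

It remains to see that \eqref{U} implies \eqref{N}. With primes denoting conjugate exponents, $1/p+1/r'=1/s'$. Let $f,g\ge0$ have norm one in $L^p(\sigma)$ and $L^{r'}(\sigma)$, respectively. Since $f(y)g(x)\le f(y)^{p/s'}+g(x)^{r'/s'}$, symmetry gives
\[
\int\G(f\,d\sigma)\,g\,d\sigma\le\int(f^{p/s'}+g^{r'/s'})\,\G\sigma\,d\sigma\le2\,\E_s(\sigma)^{1/s}.
\]
Thus $\U\le\N\lesssim\E_s$ on $\B$, and the implication follows from Lemma \ref{sol}(b).

(ii) Let $r=1$, so that $s=p'=1/(1-q)$. By duality $\N=\E_s$, and hence $\U\le\E_s$ on $\B$.

Assume \eqref{tri} with $C\ge1$, and put $K=2C$. For $\sigma\in\B$ and $u=u_\sigma$, let $\nu_0=\sigma$, and let $\nu_{j+1}$ be the restriction of $\nu_j$ to $\{\G\nu_j>Ku^{1-q}\}$. Then
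\[
K\int u\,d\nu_{j+1}\le\int u^q\,\G\nu_j\,d\sigma=\int u\,d\nu_j .
\]
So $\int u\,d\nu_j\le K^{-j}\U(\sigma)$, and $\E_s(\nu_j-\nu_{j+1})\le K^s\int u\,d\nu_j\le K^{s-j}\U(\sigma)$. Iterating \eqref{tri}, we get
\[
\E_s(\sigma)\le\sum_{j<k}C^{j+1}K^{s-j}\U(\sigma)+C^k\E_s(\nu_k).
\]
On $\supp\sigma$, both $\G\sigma$ and $1/u$ are bounded. Hence $\E_s(\nu_k)=O(K^{-k})$, and the last term tends to zero. This proves \eqref{U}.

Conversely, assume \eqref{U}, and let $\mu,\nu$ be nonzero with $\mu+\nu\in\B$. Put $\sigma_1=\mu$, $\sigma_2=\lambda\nu$, $\sigma=\sigma_1+\sigma_2$, and $B_{ij}=\|\G\sigma_i\|_{L^s(\sigma_j)}$. The numbers $B_{12}$ and $B_{21}$ are multiples of $\lambda^{1/s}$ and $\lambda$. Given $\epsilon\in(0,1)$, Lemma \ref{powers} provides $\lambda\in[1,R(\epsilon)]$ such that, after exchanging the indices if necessary, $B_{21}\le\epsilon B_{12}$.

Multiply both measures by a constant so that $\U(\sigma)=1$. Then $B_{ij}\lesssim1$ by \eqref{U}. The numbers $a_i=\int u_\sigma\,d\sigma_i$ satisfy $a_1+a_2=1$, and by H\"older's inequality,
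\[
a_i=\int u_\sigma^q\,\G\sigma_i\,d\sigma\le B_{i1}a_1^q+B_{i2}a_2^q .
\]
If $B_{11},B_{22}\le\epsilon B_{12}$, then $a_2\lesssim\epsilon$ and $a_1\lesssim\epsilon+\epsilon^q$. This is impossible for a small fixed $\epsilon$. Hence $B_{12}+B_{21}\lesssim B_{11}+B_{22}$, which gives \eqref{tri} because $\lambda\approx1$.

(iii), (iv) Let $r<1$. By Lemma \ref{small}, $(C_\gamma)$ implies \eqref{CS} and $(C_s)$. By Lemma \ref{suff}, it then implies \eqref{U}, and also \eqref{N} if $r\ge q$.

Conversely, \eqref{U} (together with \eqref{CS} if $r=1-q^2$) implies $(C_s)$ by Lemma \ref{small}. So does \eqref{N}, by Lemma \ref{nec}, Lemma \ref{interp}(c) and \eqref{sg}. In both cases $\U\lesssim\E_s\lesssim M_s$, and Lemma \ref{suff} gives $(C_\gamma)$.
\end{proof}

\section{Examples and counterexamples}\label{s4}

In the first three examples $\Omega=\{0,1,2,\dots\}$, and $g_j=G(j,j)$ is an increasing geometric progression. Then $\capa\{j\}=1/g_j$. Every $\mu\in\A$ satisfies $\mu\{j\}\le\min(\|\mu\|,1/g_j)$, whence $\sum_jg_j^{1-\theta}\mu\{j\}\lesssim\|\mu\|^\theta$ for $0<\theta<1$. Therefore
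\begin{equation}\label{disc}
G(k,j)\lesssim g_k^\theta\,g_j^{1-\theta}\ \text{ for all }j,k\quad\Longrightarrow\quad\eqref{mut}\text{ holds for this }\theta.
\end{equation}

\begin{example}\label{ex1}
Let $G(k,j)=2^j(1+k-j)$ for $k\ge j$, and $G(k,j)=2^k(1+j-k)^2$ for $k\le j$. By \eqref{disc}, condition (c) of Theorem \ref{T1} holds. This kernel is not quasi-symmetric. The measure $\delta_0$ shows that the WMP fails both for $G$ and for its adjoint.
\end{example}

\begin{example}\label{ex2}
Fix $b>1$, and let
\[
G(k,j)=2^{b\min(j,k)+\max(j,k)}a_{|j-k|},\qquad\text{where }a_n=(1+n)^{-2}\ \text{ or }\ a_n=1 .
\]
Since $G(k,j)\le2^{k+bj}a_{|j-k|}$, \eqref{disc} gives $(W_b)$. Since $\G\delta_0(k)=2^ka_k$, condition $(W_t)$ fails for $t>b$, and $(C_b)$ fails if $a_n=1$. Writing $\mu\{j\}=2^{-bj}x_j$, we have
\[
\sum_{j\le k}a_{k-j}x_j\le2^{-k}\,\G\mu(k)\le\sum_ja_{|k-j|}x_j .
\]
If $a_n=(1+n)^{-2}$, Young's inequality gives $(C_b)$:
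\[
I_{1+b}(\G\mu)\le\sum_k\big(2^{-k}\G\mu(k)\big)^{1+b}\lesssim\sum_kx_k^{1+b}\le\E_b(\mu).
\]
So for $p>1$ and $r\ne1$, \eqref{N} holds for the first kernel exactly when $\max(s,1/\gamma)\le b$, and for the second exactly when $\max(s,1/\gamma)<b$. For the second kernel we also have $\E_b(\mu)\approx(\sum_jx_j)^{b+1}$. Thus \eqref{tri} holds with $s=b$ although $(C_b)$ fails, and the case $r=1$ of Theorem \ref{T2} does require a separate criterion.
\end{example}

\begin{example}\label{ex4}
Quasi-symmetry cannot be omitted from Theorem \ref{T2}. Fix $1<r<p$. Let $g_j=2^j$, $H_t(k,j)=g_k^{1/(1+t)}g_j^{t/(1+t)}$, and $G=\min(H_s,H_\gamma)$. Then $G=H_s$ for $j\le k$, and $G=H_\gamma$ for $j\ge k$. Put $x_j=g_j^{s/(s+1)}\sigma\{j\}$ for finitely supported $\sigma$. Then
\[
\sum_kx_k\Big(\sum_{j\le k}x_j\Big)^s\le\E_s(\sigma)\le\Big(\sum_jx_j\Big)^{s+1},
\]
so $\E_s(\sigma)\approx(\sum_jx_j)^{s+1}$. The rank one operator with kernel $H_\gamma$ has norm $(\sum_jx_j)^{1/r+1/p'}$, which bounds $\varkappa$ from above. Restricting to $k\le l\le j$, where $l$ is a median of $(x_j)$, gives a comparable lower bound. Since $1/r+1/p'=1+1/s$, \eqref{N} holds. However, $(C_s)$ fails for $\mu=\delta_0$.
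\end{example}

\begin{example}\label{ex3}
Let $G(x,y)=(1+|x-y|)^{-b}$ on $\R^n$, with $b>n$. This kernel is radially decreasing, so it satisfies the WMP \cite{AH}, and \eqref{U} holds for $r>q$. Let $-1<\gamma\le0$. Unit cubes have capacity $\approx1$, and $\G\mu(x)\ge G(x,y)\,\G\mu(y)$ for all $x,y$. Hence
\begin{align*}
I_{1+\gamma}(\G\mu)&\lesssim\int(\G\mu)^{1+\gamma}dx=\iint G(x,y)\,(\G\mu(x))^\gamma\,dx\,d\mu(y)\\
&\le\E_\gamma(\mu)\int G(x,0)^{1+\gamma}dx .
\end{align*}
Conversely, Lebesgue measure has a bounded potential, so $\capa(F)\gtrsim|F|$. Taking $\mu=\delta_0$, we see that $(C_\gamma)$ requires the last integral to be finite. Thus $(C_\gamma)$ holds exactly when $b(1+\gamma)>n$, which proves the claim in Remark \ref{rmCS}. For $G(x,y)=e^{-|x-y|}$, the same argument gives \eqref{U} for every $r>0$, and \eqref{N} for every $p\ge1$.
\end{example}

\begin{example}
On the curve $r=1-q^2$, the constants in \eqref{U} do not control the constant in $(C_\gamma)$. Let $\Omega=\{1,2\}$, with $G=\epsilon\le1$ on the diagonal and $G=1$ off it. Let $\sigma$ have masses $0<m_1\le m_2$, and put
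\[
w=\max\{(m_1m_2^q)^{1/r},\ (\epsilon m_2)^{1/(1-q)}\}.
\]
Since $s=1+q$, we have $\E_s(\sigma)\approx m_2w^r$. Every supersolution satisfies $u(2)\ge w$, and $2^{1/(1-q)}(m_2w^q,w)$ is a supersolution. Moreover,
\[
m_1(m_2w^q)^r=(m_1m_2^s)^{1-q}(m_1w^r)^q\le m_2w^r .
\]
So \eqref{U} holds uniformly in $\epsilon$. But $\mu=\delta_1+\delta_2$ shows that the constant in $(C_\gamma)$ is $\gtrsim1/\epsilon$.
\end{example}

\begin{remark}
Uniformity in $\sigma$ is needed for the necessity part of Theorem \ref{T1}. Adjoin an isolated point $o$ to $\R^3$, and extend the Newtonian kernel by $G(o,\cdot)=G(\cdot,o)=1$. If $\sigma\{o\}>0$, each of $\N(\sigma)$, $\E_s(\sigma)$ is finite exactly when $\|\sigma\|<\infty$ and the same functional is finite for $\sigma|_{\R^3}$. So for $p>1$ the two are always finite simultaneously. Yet \eqref{mut} fails for $\mu=\delta_o$ and the equilibrium measures $\nu$ of large balls.

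For convolution kernels on $\R^n$ which vanish at infinity, uniformity is automatic. If \eqref{N} fails, then by homogeneity there are $\sigma_j\in\B$ on which one of the two functionals is at most $2^{-j}$ and the other is at least $j$. Translate the $\sigma_j$ so far apart that their interactions are summable. For $\sigma=\sum_j\sigma_j$, the first functional is then finite and the second is infinite.
\end{remark}

\end{document}
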